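# Source-independent scaling in passive scalar turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the scaling exponents of a passive scalar do not depend on how it is injected. We prove such a statement for an arbitrary incompressible flow, Navier–Stokes flows included, and find its limits. Large-scale sources are sorted into classes by the decay of their spectrum. For flows in a container, it is shown that: all sources of one class give the same stationary exponents at every positive order; the same holds, for almost every steady source, at odd orders and in anisotropic sectors; the saturation exponent is common to all classes as long as the scalar stays bounded. In homogeneous flows, a mean gradient of any finite extent scales like a random band-limited field. Finally, examples show that the classes cannot be merged and that a strictly uniform gradient can be exceptional.

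## I. Introduction

Temperature and pollutant concentration in a turbulent fluid are fed by sources that are seldom known in detail. Exponents measured in a laboratory or a simulation are useful elsewhere only if they do not depend on those details [1,2].

Celani, Lanotte, Mazzino and Vergassola [3] tested this point in a two-dimensional Navier–Stokes flow. They compared a random source with a mean gradient and found different probability densities but equal exponents. The exponents saturated at high order to a common value $\zeta_\infty$, which they related to fronts. They proposed that the exponents are universal with respect to the injection.

The accepted explanation comes from the Kraichnan model, where the exponents belong to zero modes of operators that do not contain the source [4]. For realistic flows, the corresponding statistically preserved structures have been observed numerically [5]. Some restriction on the source is needed, since power-law forcing can change the exponents [6].

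Rigorous results concern special flows. In the Kraichnan model, the correlations do not depend on the dissipation mechanism [7], and the second-order exponent is the same for all square-integrable initial data [8]. Rough data, however, affect the time-integrated moments of higher order [9]. Anomalous exponents have recently been obtained, to leading order in a small parameter, for a frozen self-similar flow [10]. We know of no proof that the exponents of all orders are independent of the source for Navier–Stokes advection.

Two questions are treated here. The first is whether universality can be proved without knowing anything about the flow. It can, because the response of a scalar increment to a source of wave vector $k$ is an entire function of $k$. If this response is small on one band of wave vectors, it is small on any other. The loss in the exponent is arbitrarily small because the function can be continued arbitrarily far. The tool is the classical propagation of smallness by polynomial approximation (see, e.g., [11]); related moment comparisons are used in statistics [12].

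The second question is how far this universality goes. We find that the decay index of the source spectrum labels the universality classes exactly. We compare exponents, and do not prove that a given flow produces power laws or saturation.

Sections II and III describe the sources and the flows. Universality is proved in Section IV and extended to the saturation exponent in Section V. Section VI deals with fronts, plateaux and fluxes, and Section VII with the mean gradient. Counterexamples are built in Section VIII. The proof of the basic lemma and a smoothing argument are in the appendices.

## II. The injection mechanisms

The scalar obeys
$$\partial_tT+v\cdot\nabla T=\kappa\Delta T+f,\qquad \nabla\cdot v=0, \tag{1}$$
in dimension $d\ge2$. Large-scale units are fixed, and $\mathrm{Pe}=1/\kappa\ge1$. The source is centered, Gaussian and independent of $v$, with
$$\langle f(x,t)f(y,t')\rangle=\psi(t-t')\int e^{ik\cdot(x-y)}\,\Phi(dk). \tag{2}$$
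Here $\psi$ is either $\delta$ or a continuous covariance with $\psi(0)=1$. The choice $\psi\equiv1$ gives a steady source. Two sources under comparison have the same $\psi$ and different spectra $\Phi$.

We say that $\Phi$ has **index** $\beta\in(1,\infty]$ if the following two conditions hold.

- **(U)** $\int e^{|k|^b}\Phi(dk)<\infty$ for every $0<b<\beta$.
- **(L)** There is a cube $B$ with this property. If $\beta<\infty$, then for every $b>\beta$ we have $\Phi\ge e^{-K^b}dk$ on the dilated cube $KB$, for all large $K$. If $\beta=\infty$, then $\Phi$ dominates a positive multiple of $dk$ on $B$.

We set $a=1-1/\beta\in(0,1]$. Gaussian correlations of any width and any anisotropy have index 2. Band-limited spectra with a nonzero continuous density have index $\infty$. Two spectra of the same index need not be comparable, and may even have disjoint supports.

Let $P$ be the propagator of (1), and put
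$$\mu_s(y)=P(x+r,t;y,t-s)-P(x,t;y,t-s).$$
This response depends on the flow but not on the source. The increment $\delta_rT=T(x+r,t)-T(x,t)$ is
$$\delta_rT=\int_0^\infty ds\int\mu_s(y)f(y,t-s)\,dy .$$
For functions of $s$, introduce the Hilbert seminorm $\|u\|^2=\iint u(s)\bar u(s')\psi(s-s')\,ds\,ds'$. Given the flow, $\delta_rT$ is Gaussian with variance
$$\sigma^2=\int\|F(k)\|^2\,\Phi(dk),\qquad F(k)(s)=\int e^{ik\cdot y}\mu_s(y)\,dy. \tag{3}$$
Hence, for $p>-1$,
$$S_p(r)\equiv\langle|\delta_rT|^p\rangle=c_p\langle\sigma^p\rangle ,$$
where $c_p$ is the Gaussian absolute moment. The brackets may include averages over position, time and the direction of $r$. In scaling relations, $r$ stands for $|r|$.

The source will be eliminated in favor of the moments $\mu_\alpha(s)=\int y^\alpha\mu_s(y)\,dy$, where $\alpha$ is a multi-index. They give
$$F(k)=\sum_\alpha\frac{(ik)^\alpha}{\alpha!}\mu_\alpha,\qquad N_a\equiv\sup_\alpha\frac{\|\mu_\alpha\|}{(|\alpha|!)^a}. \tag{4}$$
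We also need the majorant
$$\Sigma=\sum_\alpha\frac{\|\mu_\alpha\|}{\alpha!}\Big(\int k^{2\alpha}\,\Phi(dk)\Big)^{1/2},$$
which satisfies $\sigma\le\Sigma$ by Minkowski's inequality.

**Lemma.** *Let $\Phi$ have index $\beta$, in any dimension, and let $0<c<a$ and $0<\lambda<1$. For every family $(\mu_\alpha)$ in a Hilbert space with $N_c<\infty$,*
$$\Sigma\le C\,N_a^{\lambda}N_c^{1-\lambda},\qquad N_a\le C\,\sigma^{\lambda}N_c^{1-\lambda}. \tag{5}$$
*The constant depends only on $\Phi$, $c$ and $\lambda$.*

The proof is in Appendix A. Since $\lambda$ can be taken close to 1, a crude bound on $N_c$ will be enough.

## III. The advecting velocity fields

### A. Closed flows

The fluid fills a bounded connected Lipschitz domain with impermeable, insulating walls, and $f$ is restricted to this domain. A periodic box is also allowed, the source being the restriction of $f$ to one cell. A fixed window $0\le w\le1$ multiplying the source can be absorbed in $\mu_s$.

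The velocity is bounded on bounded time intervals and otherwise arbitrary. Its law may depend on $\kappa$. No norm of $v$ enters the estimates, so they hold for regular Navier–Stokes solutions uniformly in the Reynolds number.

We use one property of the propagator:
$$\|\mu_s\|_{L^1}\le Ce^{-\kappa s/C}. \tag{6}$$
Indeed, before any window is applied, $\mu_s$ has zero mean and $\|\mu_s\|_{L^1}\le2$. Incompressibility gives $\partial_s\|\mu_s\|_{L^2}^2=-2\kappa\|\nabla\mu_s\|_{L^2}^2$. Nash's inequality [13] then yields $\|\mu_s\|_{L^2}\le C(\kappa s)^{-d/4}$, and Poincaré's inequality gives exponential decay for $\kappa s\ge1$.

Let $\Theta$ be the $L^2(ds)$ norm of $\|\mu_s\|_{L^1}$ when $\psi=\delta$, and its $L^1(ds)$ norm otherwise. If the domain lies in a ball of radius $R$ about the origin, then $\|\mu_\alpha\|\le R^{|\alpha|}\Theta$. Therefore, for every $c>0$,
$$N_c\le C\Theta\le C\,\mathrm{Pe}. \tag{7}$$

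Exponents are measured along any sequence of experiments with $\mathrm{Pe}\to\infty$ and $r\le\mathrm{Pe}^{-\gamma}$, for some fixed $\gamma>0$. An example is $r=\mathrm{Pe}^{-\gamma}$ inside the inertial range. The **exponent** of a quantity $X\ge0$ is
$$\liminf\ \frac{\log X}{\log r},$$
and $\zeta_p$ denotes that of $S_p$.

Call $X$ and $Y$ **equivalent** if, for some fixed $n$, both are $O(\mathrm{Pe}^n)$ and, for every $\lambda<1$,
$$X\le C_\lambda\mathrm{Pe}^{n(1-\lambda)}Y^\lambda,\qquad Y\le C_\lambda\mathrm{Pe}^{n(1-\lambda)}X^\lambda. \tag{8}$$
Taking logarithms and letting $\lambda\to1$ shows that equivalent quantities have the same exponent. The same is true with $\limsup$, so the limit exists for one if it exists for the other.

### B. Homogeneous flows

In Section VII the flow is statistically homogeneous in $\mathbb R^d$. The scalar evolves without a source for a fixed time $t$, so the response is the single measure $\mu=\mu_t$. We assume that the displacement $\xi$ of a backward diffusive trajectory over this time satisfies
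$$\sup_{\kappa\le1}\big\langle e^{|\xi|^q}\big\rangle<\infty\quad\text{for some }q>1. \tag{9}$$
This holds for uniformly bounded velocities and for the Kraichnan ensemble with a finite outer scale.

Take $x=0$, $r\le1$ and $1/q<c<1$. For any integer $n\ge1$ and any $z\ge0$, we have $z^m\le n^{m/q}(m!)^{1/q}e^{z^q/n}$. It follows that
$$N_c\le C\sum_{x\in\{0,r\}}\int e^{|y-x|^q/n}P(x,t;y,0)\,dy ,$$
and the same bound on absolute moments justifies the series (4). Jensen's inequality and (9) give
$$\langle N_c^n\rangle\le C_n\quad\text{for all }n, \tag{10}$$
uniformly in $\kappa$ and $r$.

## IV. Universality and anisotropy

### A. Universality

**Theorem 1.** *Let two sources have the same index, and let $0<\lambda<1$. For every closed flow, every $\kappa$ and every pair of points,*
$$\sigma_1\le C\,\Theta^{1-\lambda}\sigma_2^{\lambda}, \tag{11}$$
*where $C$ depends only on the two spectra, the domain and $\lambda$. For every $p>0$, the structure functions of both sources are equivalent to $\langle N_a^p\rangle$. They therefore have the same exponent,*
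$$\zeta_p(a)=\liminf\frac{\log\langle N_a^p\rangle}{\log r}. \tag{12}$$

*Proof.* Apply the first inequality of (5) to $\Phi_1$ and the second to $\Phi_2$, both with $\sqrt\lambda$ in place of $\lambda$. Together with (7), this gives (11).

Next, raise (5) to the power $p$, use (7), and average. Jensen's inequality $\langle X^\lambda\rangle\le\langle X\rangle^\lambda$ gives (8) for $\langle\sigma^p\rangle$ and $\langle N_a^p\rangle$. ∎

The source does not appear in (12). Within a class, neither the injection scale nor the anisotropy of the source can change an exponent. Inequality (11) is stronger than this, since it holds in each realization of the flow.

The factor $\mathrm{Pe}^{1-\lambda}$ only accounts for flows that mix slowly. If the moments of $\Theta$ are bounded uniformly in $\kappa$, Hölder's inequality removes it, and $\kappa\to0$ may be taken before $r\to0$.

This is automatic in two other settings: when the scalar decays from a random initial field, and when it is driven by a steady random wall temperature. In both cases the response is a difference of two probability measures on a bounded set, so $\Theta\le2$ and the same proof applies.

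### B. Anisotropy

Odd moments vanish when averaged over a Gaussian source. To study them, we draw one steady source $f(x)$ from the ensemble and keep it fixed. For an integer $n\ge1$, let
$$S_n^W[f]=\big\langle W\,(\delta_rT)^n\big\rangle_v ,$$
where the average no longer involves $f$. The weight $|W|\le1$ may depend on the flow, the position and the direction of $r$. For example, $W=\cos l\phi$ selects an anisotropic sector in two dimensions.

**Theorem 2.** *Consider any sequence of closed flows with $\mathrm{Pe}_j\ge2^j$ and $r_j\le\mathrm{Pe}_j^{-\gamma}$. Let $f_1$ and $f_2$ be drawn from two ensembles of the same index. With probability one, $|S_n^W[f_1]|$ and $|S_n^W[f_2]|$ have the same exponent.*

*Proof.* Put $\mu=\int_0^\infty\mu_s\,ds$ and $\nu=\langle W\mu^{\otimes n}\rangle_v$. Then $\nu$ is a symmetric signed measure on a bounded subset of $\mathbb R^{nd}$, of total variation at most $C\,\mathrm{Pe}^n$, and
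$$S_n^W[f]=\int f^{\otimes n}\,d\nu .$$
The spectrum $\Phi^{\otimes n}$ has the same index as $\Phi$, with the cube $B^n$ in (L). Let $\sigma(\nu)$, $\Sigma(\nu)$ and $N_a(\nu)$ refer to this spectrum and to the moments of $\nu$.

Let $s$ be the root mean square of $S_n^W[f]$ over $f$. The component of $S_n^W$ in the $n$-th Wiener chaos has variance $n!\,\sigma^2(\nu)$, so $s\ge\sigma(\nu)$.

For an upper bound, expand $f=\sum f_\alpha y^\alpha$. The coefficient $f_\alpha$ is Gaussian with standard deviation $(\int k^{2\alpha}\Phi)^{1/2}/\alpha!$. By Hölder's inequality, the root mean square of a product of $n$ such coefficients is at most $C_n$ times the product of their standard deviations. Summing gives $s\le C_n\Sigma(\nu)$.

The lemma, in dimension $nd$, now shows that $s$ is equivalent to $N_a(\nu)$.

Finally, a polynomial $Q$ of degree at most $n$ in Gaussian variables satisfies
$$\mathrm{Prob}\big(|Q|<\delta\|Q\|_{L^2}\big)\le Cn\,\delta^{1/n},$$
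with $C$ independent of the number of variables [14]. Together with Chebyshev's inequality, this gives
$$\mathrm{Pe}^{-\varepsilon}s\le|S_n^W[f]|\le\mathrm{Pe}^{\varepsilon}s$$
outside an event of probability $C\,\mathrm{Pe}^{-\varepsilon/n}$. By the Borel–Cantelli lemma, $|S_n^W[f]|$ almost surely has the exponent of $N_a(\nu)$, which depends on the source only through $a$. ∎

In [3] the hyperskewness $S_5/S_2^{5/2}$ was found to grow at small scales. By Theorem 2, a power-law growth of this kind is shared by almost every steady source of a class or by almost none.

## V. Saturation of intermittency

We now compare different classes. Write $\zeta_\infty(a)=\sup_{p>0}\zeta_p(a)$, which is finite exactly when the exponents saturate.

**Theorem 3.** *Suppose that $\zeta_p(a)\ge0$ for all $p>0$ and $0<a\le1$. Then, for $0<a'<a\le1$,*
$$\zeta_{pa'/a}(a)\le\zeta_p(a')\le\zeta_p(a). \tag{13}$$
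*In particular, $\zeta_\infty$ is the same for all sources that have an index.*

The hypothesis says only that scalar increments do not grow like a power of Pe. It holds, for instance, if $\langle\Theta^p\rangle\le\mathrm{Pe}^{o(1)}$ for all $p$.

*Proof.* The right inequality follows from $N_a\le N_{a'}$.

For the left one, take $0<c<a'$ and $\lambda=(a'-c)/(a-c)$. Definition (4) gives $N_{a'}\le N_a^\lambda N_c^{1-\lambda}$. Set $\rho=a'/(a\lambda)>1$ and let $\rho'$ be its conjugate. Hölder's inequality gives
$$\langle N_{a'}^p\rangle\le\big\langle N_a^{pa'/a}\big\rangle^{1/\rho}\big\langle N_c^{p(1-\lambda)\rho'}\big\rangle^{1/\rho'} .$$
The last factor has a nonnegative exponent, so $\zeta_p(a')\ge\zeta_{pa'/a}(a)/\rho$. As $c\to0$, $\rho\to1$, which proves (13). Taking the supremum over $p$ gives the last statement. ∎

## VI. Fronts, plateaux and fluxes

The evidence for fronts in [3] came from the tails of the increment distribution. These tails are also universal. For two sources of the same index, any real $h$ and any $\varepsilon,n>0$,
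$$\mathrm{Prob}\big(|\delta_rT_1|>r^h\big)\le2\,\mathrm{Prob}\big(|\delta_rT_2|>r^{h+\varepsilon}\big)+r^n \tag{14}$$
when Pe is large.

To see this, condition on the flow. If $\sigma_1\le r^{h+\varepsilon/3}$, the event on the left has probability smaller than any power of $r$. Otherwise (11), with $\lambda$ close to 1, gives $\sigma_2\ge r^{h+2\varepsilon/3}$. The event on the right then has conditional probability at least $1/2$.

For fronts of finite amplitude no smoothness of the source is needed. Let $\Phi_1$ be any finite spectrum, and let $\Phi_2$ dominate a positive multiple of $dk$ on some cube. Then, for every $K$,
$$\sigma_1\le\Theta\,\Phi_1(|k|>K)^{1/2}+C_K(\Theta\sigma_2)^{1/2}. \tag{15}$$
The first term comes from $\|F(k)\|\le\Theta$. For the second, apply (11) to two spectra of index $\infty$: the restriction of $\Phi_1+dk$ to $|k|\le K$, and the restriction of $\Phi_2$ to a large ball.

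If $\Theta$ is bounded, (15) shows that $\sigma_2\to0$ forces $\sigma_1\to0$ along any sequence of pairs of points. In this sense, all sources with a nonzero continuous spectral density have their fronts at the same places.

The plateaux are probed by orders $-1<p<0$. Take two sources of the same index, and suppose that these exponents are finite for the first. They are then concave, hence continuous, in $p$. Inverting (11) gives
$$\zeta_p^{(2)}\ge\zeta^{(1)}_{p/\lambda}-O(1-\lambda),$$
so $\zeta_p^{(2)}\ge\zeta_p^{(1)}$. The bound $\sigma_2\le C\,\mathrm{Pe}$ makes $\zeta_p^{(2)}$ finite, and exchanging the sources gives equality.

For the scalar flux, let $W\ge0$ depend only on the flow, with $\langle W\rangle$ at most a power of Pe. Hölder's inequality and (11) give
$$\langle W\sigma_1^p\rangle\le C\,\mathrm{Pe}^{p(1-\lambda)}\langle W\rangle^{1-\lambda}\langle W\sigma_2^p\rangle^\lambda .$$
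Thus the moments of $|\delta_rv|\,(\delta_rT)^2$ also have the same exponents throughout a class, provided the velocity moments grow at most polynomially in Pe.

## VII. Injection by a mean gradient

A mean gradient is a deterministic initial profile, and Theorem 2 leaves room for exceptional profiles. In a homogeneous flow there are no exceptions among localized band-limited ones.

Let $T_0\ne0$ be a real Schwartz function with compactly supported Fourier transform. For the scalar issued from it, define
$$I_p(r)=\int_{\mathbb R^d}\big\langle|\delta_rT(x,t)|^p\big\rangle\,dx .$$
Let $S_p$ be the structure function for a homogeneous Gaussian initial field of index $\infty$.

**Theorem 4.** *Let the flow be homogeneous and satisfy (9). For every $p>0$ and $0<\lambda<1$,*
$$I_p\le C\,S_p^\lambda,\qquad S_p\le C\,I_p^\lambda, \tag{16}$$
*uniformly in $\kappa\le1$ and $r\le1$. All such profiles and all such random fields therefore have the same exponents, also when $\kappa\to0$ is taken first.*

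*Proof.* Fix $1/q<c<1$. By homogeneity, $I_p=\langle\|u\|_{L^p}^p\rangle$, where
$$u(x)=\int T_0(x+y)\,\mu(dy),\qquad \hat u=\hat T_0F .$$
Plancherel's theorem identifies $\|u\|_{L^2}$ with the quantity $\sigma$ of the spectrum $(2\pi)^{-d}|\hat T_0|^2dk$, which has index $\infty$.

By (4), every derivative of $\hat u$ is bounded by a constant times $N_c$. Hence $u$ decays faster than any power, and $\|u\|_{L^s}\le C_sN_c$ for all $s>0$. We claim that, for all $p,p'>0$ and $0<\lambda<1$,
$$\|u\|_{L^p}\le C\|u\|_{L^{p'}}^\lambda N_c^{1-\lambda}. \tag{17}$$
For $p\ge p'$, use Nikol'skii's inequality $\|u\|_{L^p}\le C\|u\|_{L^{p'}}$ for functions with spectrum in a fixed ball [15]. For $p<p'$, use Hölder's inequality with $1/p=\lambda/p'+(1-\lambda)/s$.

Combine (17), for the pairs $(p,2)$ and $(2,p)$, with the lemma. For every $\lambda<1$, each of $\|u\|_{L^p}$ and the conditional standard deviation of the Gaussian problem is then at most $CN_c^{1-\lambda}$ times the $\lambda$-th power of the other. Averaging with Hölder's inequality and (10) gives (16). ∎

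The theorem applies to
$$T_0(x)=(g\cdot x)\,\varphi(x/\Lambda),$$
where $\varphi$ is a band-limited Schwartz function with $\varphi(0)=1$. This is a mean gradient $g$ extending over a region of size $\Lambda$. For every finite $\Lambda$, its exponents are those of the random field.

The strictly uniform gradient $T_0=g\cdot x$ sees only the first moments of $\mu$, so $|\delta_rT|\le\sqrt d\,|g|N_1$. Its exponents are therefore at least the universal ones. We show next that they can be larger.

## VIII. The limits of universality

**Theorem 5.** *Fix $0<h<1$ and $0<\gamma<1/4$. Take $r=\mathrm{Pe}^{-\gamma}$ along the first axis.*

*(i) There are smooth time-periodic flows in the unit cube, depending on $\kappa$, such that every white-in-time source of index $\beta$ gives*
$$\zeta_p=p\,h\,(1-1/\beta)\quad\text{for all }p>0 .$$

*(ii) There are smooth homogeneous flows satisfying (9) such that band-limited Gaussian initial data give $\zeta_1\le h$, while a uniform gradient gives $\zeta_1\ge1$.*

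By (i) and Theorem 1, two white-in-time sources with indices have the same exponents in all closed flows if and only if the indices agree. The same example gives equality on the left of (13).

*Proof.* We use instantaneous stirring steps here. Appendix B replaces them by smooth flows.

Let $J=\lfloor\frac14\log_2\mathrm{Pe}\rfloor$. For $1\le j\le J$, let $m_j$ be the least integer $m\ge2$ with $m!\ge2^{jh}$. Then $m_j=o(j)$ and $m_j!=2^{jh+o(j)}$. On the unit cube, define
$$\ell_j(y)=P_{m_j}(2y_2-1),\qquad w_j(x)=\cos(2^j\pi x_1),$$
where $P_m$ is the Legendre polynomial. The stirring step is
$$K_ju=\int u+w_j\int u\,\ell_j .$$
Its kernel $1+w_j(x)\ell_j(y)$ is nonnegative and doubly stochastic.

All moments of $\ell_j$ are at most 1 in modulus, and those of degree below $m=m_j$ vanish. Moreover,
$$\int y_2^{m}\ell_j=\frac{(m!)^2}{(2m+1)!}\ge\frac{4^{-m}}{2m+1}.$$
Thus $N_a(\ell_j)=2^{-jha+o(j)}$ and $N_c(\ell_j)\le1$. Writing $\sigma(u)^2=\int|\hat u|^2\,\Phi(dk)$, the lemma gives
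$$\sigma(\ell_j)=2^{-jha+o(j)}. \tag{18}$$

(i) Apply $K_1,\dots,K_J$ cyclically at integer times, with the fluid at rest in between. A time $s<1$ after the step $K_j$, the scalar is
$$T=\text{const}+\eta_j\,e^{-\kappa\pi^24^js}\,w_j+T' ,$$
where $T'$ is the part injected since that step.

Functions of $x_1$ alone are orthogonal to $\ell_j$. Hence $\eta_j$ receives only the injection of the preceding unit of time. It is independent of $T'$, and its variance is
$$\int_0^1\sigma^2\big(e^{\kappa s\Delta}\ell_j\big)\,ds ,$$
with $\Delta$ the Neumann Laplacian. We have $\sigma(u)\le C\|u\|_{L^2}$ and
$$\|e^{\kappa s\Delta}\ell_j-\ell_j\|_{L^2}\le\sqrt\kappa\,\|\nabla\ell_j\|_{L^2}\le Cm_j^2\,4^{-j}.$$
So the standard deviation of $\eta_j$ also obeys (18).

The derivative $\partial_1T'$ solves a forced heat equation with Dirichlet conditions on the faces $x_1=0,1$ and Neumann conditions on the others. Its variance is therefore bounded by $\int k_1^2\,\Phi(dk)$, and $\delta_rT'$ has standard deviation $O(r)$. Since $\kappa4^j\le1$, averaging over space and over a period gives, up to constant factors,
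$$S_p(r)\asymp\frac1J\sum_{j=1}^J2^{-jpha+o(j)}\,\overline{|\delta_rw_j|^p}+O(r^p).$$

The spatial mean $\overline{|\delta_rw_j|^p}$ is at most $C\min(1,2^jr)^p$. It is bounded below for $j=\lfloor\log_2(1/r)\rfloor$, and this value is at most $J$. As $0<ha<1$ and $J=r^{o(1)}$, we obtain $S_p=r^{pha+o(1)}$.

(ii) Tile $\mathbb R^d$ by unit cubes with a uniformly random origin. Choose $j$ uniformly in $\{1,\dots,J\}$, apply $K_j$ in every cube, and leave the fluid at rest for a unit time. Apart from diffusion, displacements are at most $\sqrt d$, so (9) holds for $q<2$.

Since $m_j\ge2$, the step turns $g\cdot x$ into its cube averages. This staircase has bounded variation per unit volume, and diffusion does not increase that variation. Hence $S_1\le Cr$.

For band-limited Gaussian data, the coefficient of $w_j$ has standard deviation $2^{-jh+o(j)}$, by (18) with $a=1$. In the middle of each cube, diffusion multiplies $w_j$ by $e^{-\kappa\pi^24^j}$, up to errors exponentially small in Pe. The value $j=\lfloor\log_2(1/r)\rfloor$ has probability $1/J$, so $S_1\ge r^{h+o(1)}$. ∎

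## IX. Conclusions and perspectives

A large part of scalar universality requires no dynamical mechanism.

*Universality.* In any closed flow, the exponents depend on a source only through its index. This covers positive, negative, mixed and odd orders, under the conditions stated above. The estimates allow prefactors to differ, as observed in [3]. Their constants may grow as $\lambda\to1$, so they do not give useful error bars at a fixed Péclet number.

*Saturation.* When the scalar stays bounded, $\zeta_\infty$ does not even depend on the index. Whether it is finite for Navier–Stokes advection remains open.

*What needs dynamics.* Our results do not cover sources made of finitely many Fourier modes, the stationary state in an unbounded domain, or the strictly uniform gradient used in [3]. For the last of these, Theorem 5 shows that no argument valid for all homogeneous flows can exist. The agreement found in [3] thus reflects a property of the Navier–Stokes flow itself. A plausible candidate is that stirring transfers the higher moments of the response to the first one.

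## Appendix A: Proof of the lemma

By homogeneity we may take $N_c=1$, so that $\|\mu_\alpha\|\le(|\alpha|!)^c$. We use
$$\sum_{|\alpha|=m}\frac1{\alpha!}=\frac{d^m}{m!},\qquad m!\le m^m\le e^mm! .$$

**First inequality.** For $b<\beta$, we have $|k|^m\le(m!)^{1/b}e^{|k|^b/b}$. Condition (U), used with a slightly larger $b$, gives
$$\int|k|^{2m}\,\Phi(dk)\le C(m!)^{2/b}.$$
Put $a'=\lambda a+(1-\lambda)c<a$. Then $\|\mu_\alpha\|\le N_a^\lambda(|\alpha|!)^{a'}$, and so
$$\Sigma\le CN_a^\lambda\sum_m d^m(m!)^{a'+1/b-1}.$$
Since $a'<1-1/\beta$, we can choose $b<\beta$ with $a'+1/b<1$. The series then converges.

**Second inequality.** Every coefficient of a Hilbert-valued polynomial $Q$ of degree at most $M\ge1$ has norm at most
$$C^M\|Q\|_{L^2(B)}. \tag{A1}$$
To see this, expand $Q$ in the orthonormal products of Legendre polynomials on $B$. At most $(M+1)^d$ of them occur, and their coefficients are at most $C^M$ by the three-term recurrence.

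If $\beta<\infty$, fix $b>\beta$ and set $K=K_0M^{1/b}$, with $K_0\ge1$ large enough for (L). If $\beta=\infty$, set $K=1$ and read $1/b=0$ below. In both cases (L) gives
$$\|F(K\,\cdot)\|_{L^2(B)}\le C^M\sigma. \tag{A2}$$

On $B$, the homogeneous part of degree $j$ of $F(K\,\cdot)$ has norm at most $(CK)^j(j!)^{c-1}$. For $j>M$ we have $K^j\le C^j(j!)^{1/b}$, and $c-1+1/b\le c-a$. Using $j!\ge M!\,(j-M)!$, the parts of degree above $M$ sum to at most
$$\sum_{j>M}C^j(j!)^{c-a}\le C^M(M!)^{c-a}. \tag{A3}$$

Apply (A1) to the Taylor polynomial of degree $M$ of $F(K\,\cdot)$. For $m=|\alpha|\le M$, (A2) and (A3) give
$$\|\mu_\alpha\|\le\alpha!\,K^{-m}C^M\big[\sigma+(M!)^{c-a}\big].$$
Here $\alpha!\,K^{-m}\le(m!)^{1-1/b}=(m!)^{a+\delta}$, with $\delta=1/\beta-1/b$. For $m>M$, we have directly $\|\mu_\alpha\|(m!)^{-a}\le(M!)^{c-a}$. Hence
$$N_a\le C^M(M!)^\delta\big[\sigma+(M!)^{c-a}\big].$$

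Put $\eta=(1-\lambda)(a-c)$ and choose $b$ so that $\delta<\eta$. Then, for all $M\ge1$,
$$N_a\le C\big((M-1)!\big)^{\eta}\big[\sigma+(M!)^{c-a}\big]. \tag{A4}$$

If $0<\sigma<1$, take the least $M$ with $(M!)^{c-a}\le\sigma$. Then $((M-1)!)^{a-c}<1/\sigma$, and (A4) gives $N_a\le2C\sigma^\lambda$. If $\sigma=0$, let $M\to\infty$ in (A4) to get $N_a=0$. If $\sigma\ge1$, then $N_a\le N_c=1\le\sigma^\lambda$. ∎

## Appendix B: Smooth realization of the stirring steps

We use two approximation theorems. Every doubly stochastic operator on $L^2$ of the cube is a weak limit of compositions with invertible measure-preserving maps [16]. For $d\ge2$, every such map is an $L^2$ limit of time-one maps of smooth divergence-free fields compactly supported in the cube [17].

Fix $\kappa$, and run such a field, suitably accelerated, during a time $\tau$. This is the same as running it for unit time with diffusivity $\kappa\tau$. As $\tau\to0$, its propagator converges strongly to composition with its flow map. A diagonal choice gives smooth stirrings, of durations tending to zero, whose propagators converge weakly to $K_j$.

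For part (i), fix a noninteger observation time $t$. For almost every $s$, the response $\mu_s^{(n)}$ of the $n$-th approximation is obtained by applying alternately heat operators and adjoint stirring propagators. The first heat operator sends the point masses into a compact subset of $L^2$. Each later one is compact, and so turns weak convergence into strong convergence. Therefore $\mu_s^{(n)}\to\mu_s$ in $L^2$, uniformly in the two observation points. By (6) and dominated convergence,
$$D_n(t)^2\equiv\int_0^\infty\sup_{x,r}\|\mu_s^{(n)}-\mu_s\|_{L^1}^2\,ds\longrightarrow0,\qquad D_n\le C\,\mathrm{Pe}.$$

Choose $n$ so that $D_n\le\kappa$ except during a fraction $e^{-\mathrm{Pe}}$ of the period. For every source,
$$|\sigma^{(n)}-\sigma|\le\Phi(\mathbb R^d)^{1/2}D_n .$$
Since $\kappa\ll r$, the exponents in Theorem 5(i) are unchanged, for all sources and orders at once.

For part (ii), use the same stirring in every cube. Taking $\tau$ small keeps the bound (9), because the deterministic flow does not leave the cubes. The stirred data converge weakly, and the subsequent unit of diffusion makes their gradients converge pointwise and, by dominated convergence, in mean.

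Consider the uniform gradient and one band-limited ensemble. For $n$ large, $S_1$ changes by at most $\kappa r$ for both, which leaves the two bounds intact. Theorem 4 extends the conclusion to all band-limited ensembles.
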